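\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,framed}
\usepackage[letterpaper,margin=1in]{geometry}
\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\tH}{\mathcal{H}}
\newcommand{\tL}{\mathcal{L}}
\newcommand{\mm}{\mu_{\min}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Aggregation of Contingent Preferences with General Utilities: An Exact Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study two-alternative elections in which preferences depend on a hidden state, voters receive private signals, and any group of voters may deviate together. For two antagonistic types of voters, Deng, Tao, and Wang found a threshold above which the informed majority decision is reached in strong equilibrium. They proved it optimal for symmetric binary signals, and asked about general utilities and more states.

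For two states, all four types of voters, and any finite signal space, we give a necessary and sufficient condition for some mechanism to reach the informed majority decision. It covers non-anonymous and cardinal mechanisms and asymmetric equilibria. Whenever any mechanism succeeds, a quota rule does. We also find the exact condition for the majority vote.

For any number of states, we determine the threshold when the voters' disagreements with the majority are nested. This includes two antagonistic types, for which we also allow any bound on coalition size. For unrestricted types and many states, deciding whether a mechanism exists is coNP-hard.
\end{abstract}

\section{Introduction}

A town must decide whether to build a railway station, and nobody knows whether it would bring many visitors or few. Shopkeepers want the station only if it brings many. Its future neighbors want it only if it brings few. Builders want it in either case, and the farmers whose land it would take oppose it in either case. Every resident has some private evidence about the visitors. The town would like to make the \emph{informed majority decision}, the one that most residents would choose if they knew the state. Suppose this is to build exactly when visitors are many.

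Two kinds of coalitions threaten this decision. First, those who lose in one state may try to overturn it: neighbors and farmers can pretend that their evidence points to few visitors. The second threat is less obvious. Builders may need the work most when the town is quiet, and farmers may mind the station most when it is busy. These two groups disagree in every state, yet both gain if the decision is wrong in \emph{both} states. We call this a \emph{trade across states}.

\begin{center}
\textbf{For which electorates can some mechanism reach the informed majority decision\\ when utilities are unrestricted and any coalition may form?}
\end{center}

\subsection{Our Contribution}

\paragraph{\textbf{Two Types vs. Four Types.}}
Deng, Tao, and Wang~\cite{DTW} consider only shopkeepers and neighbors, with binary signals. Let $\alpha$ be the fraction of the larger group and $\Delta$ the gap between the signal frequencies in the two states. They give a mechanism for $\alpha>1/(1+\Delta)$ and a sharp threshold for the majority vote. Their matching impossibility theorem assumes symmetric signals, an anonymous mechanism, and a symmetric equilibrium. Schoenebeck and Tao~\cite{ST} and Han et al.~\cite{wisdom} admit builders and farmers, but they exclude the neighbors and assume monotone utilities, which rule out trades. The cases of four types and of more states are posed as open problems in~\cite{DTW}.

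\paragraph{\textbf{Our Results.}}
Let $\alpha,\beta,a,r$ be the fractions of shopkeepers, neighbors, builders, and farmers.

(1) We solve the two-state problem for every finite signal space (Theorem~\ref{thm:main}). For binary signals $\{h,l\}$, where $P^\omega_s$ is the probability of signal $s$ in state $\omega$, a mechanism exists if and only if
\[
\alpha\Delta>\beta\qquad\text{and}\qquad\bigl(\ \alpha P^H_h>\beta+r\quad\text{or}\quad\alpha P^L_l>\beta+a\ \bigr).
\]
The first condition stops the losers of a single state, and the second stops trades. When both hold, an ordinary vote with a suitable quota works. The majority vote has a stronger exact condition, which includes $\alpha>1/2$ (Theorem~\ref{thm:maj}).

(2) For any number of states we give a necessary condition, and show that it is sufficient when disagreements are nested (Theorem~\ref{thm:nested}). For two antagonistic types, the threshold $1/(1+\Delta)$ is optimal without any of the three assumptions above, and we extend it to coalitions of bounded size (Theorem~\ref{thm:two}).

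(3) With many states and unrestricted types, no characterization can be checked in polynomial time unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:hard}).

As in~\cite{DTW}, a mechanism must work for all cardinal utilities consistent with the type fractions. Proposition~\ref{prop:mono} gives the threshold when utilities are known to be monotone.

\paragraph{\textbf{One Comparison vs. a Chain.}}
The impossibility proof in~\cite{DTW} exhibits two environments that look alike but call for different decisions. Such a pair gives only the condition $\alpha\Delta>\beta$. Trades yield something weaker than a forced decision, namely an implication: if the mechanism accepts on one distribution of reports, it must accept on another. We link infinitely many of these implications. A maximal-correlation inequality keeps the errors from accumulating along the chain, even for non-anonymous mechanisms.

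\subsection{Related Work}
The strategic study of the Condorcet Jury Theorem begins with Austen-Smith and Banks~\cite{ASB} and Feddersen and Pesendorfer~\cite{FP}. Bhattacharya~\cite{Bha} studies opposed preferences, and Barelli et al.~\cite{BBS} study general signals. These papers consider individual deviations.

\paragraph{\textbf{Coalitional Agents.}}
We use the equilibrium concept of~\cite{ST,wisdom,DTW}. Han et al.\ later introduced a version with bounded coalitions~\cite{kstrong}. For the majority vote with two antagonistic types, binary signals, and undominated strategies, they found the largest coalition size that can be tolerated~\cite{bounded}. Theorem~\ref{thm:two} answers the corresponding question for the best mechanism. They also study two-round voting~\cite{tworound}. In a public-good model, Bierbrauer and Hellwig~\cite{BH} show that robustly coalition-proof mechanisms are voting mechanisms.

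\paragraph{\textbf{Additional Related Work.}}
Lemma~\ref{lem:guard} abstracts the ``no win-win'' arguments of~\cite{ST,DTW}, and Lemma~\ref{lem:mirror} is the counter-strategy of~\cite{DTW}. Our single-state conditions are versions of the disjointness of contamination neighborhoods in robust testing~\cite{Huber}. A coalition that cancels the information of honest voters resembles a symmetrizing jammer in an arbitrarily varying channel~\cite{CN}. Trades across states are an analogue of vote trading across issues~\cite{CM}.

\section{Model}
There are $n$ agents and two alternatives, $\A$ (accept) and $\R$ (reject). The state $\omega$ is drawn from a finite set $\Omega$ according to a prior $\mu$ whose smallest entry $\mm$ is positive. Given $\omega$, the agents receive independent signals from a distribution $P^\omega$ on a finite set $\mathcal S$. Agent $i$ has a utility function $v_i:\Omega\times\{\A,\R\}\to\{0,\dots,B\}$ and is never indifferent. Her \emph{type} is the map $t_i:\Omega\to\{\A,\R\}$ that gives her preferred alternative. Let $\mathcal T$ be the set of all such maps.

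A \emph{configuration} consists of $\mu$, the distributions $P^\omega$, and type fractions $(\alpha_t)_{t\in\mathcal T}$. We assume that in each state $\omega$ one alternative $f(\omega)$ is preferred by a fraction strictly above $1/2$. This is the informed majority decision. An agent or type \emph{concurs} in $\omega$ if it prefers $f(\omega)$ there, and \emph{dissents} otherwise.

An \emph{instance} is a list $(v_1,\dots,v_n)$. It is \emph{admissible} if the number of agents of each type $t$ is within $2n^{2/3}$ of $\alpha_tn$. Our positive results hold for any $o(n)$ tolerance. Exact counts are treated in Remark~\ref{rem:exact} and Theorem~\ref{thm:two}.

\subsection{Mechanism, Strategy, and Equilibrium}
A \emph{mechanism} maps the agents' reports to a distribution on $\{\A,\R\}$. It may treat agents differently, ask for cardinal utilities, and be tailored to the configuration. A \emph{strategy} maps an agent's utility function and signal to a distribution on reports. Different agents may use different strategies. Preferences are private, so a strategy does not depend on the utilities of others.

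Fix an instance, and let $u_i(\Sigma)$ be agent $i$'s ex-ante expected utility under the profile $\Sigma$. A \emph{deviation} of a coalition $D$ is a profile that agrees with $\Sigma$ outside $D$.

\begin{definition}
$\Sigma$ is an \emph{$\epsilon$-strong Bayes Nash equilibrium} ($\epsilon$-equilibrium) if no coalition has a deviation under which all its members weakly gain and some member gains more than $\epsilon$.
\end{definition}

\subsection{Objective}
The \emph{error} $x_\Sigma(\omega)$ is the probability, given $\omega$, that the outcome differs from $f(\omega)$.

\begin{definition}
A sequence of mechanisms \emph{aggregates} a configuration if there are profiles $\Sigma_n$ with the following property. For every $B$ there is $\epsilon(n)\to0$ such that, in every admissible instance, $\Sigma_n$ is an $\epsilon(n)$-equilibrium with all errors at most $\epsilon(n)$. The configuration is then \emph{aggregable}.
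\end{definition}

Our negative results use one value of $B$ determined by the configuration, so letting the mechanism depend on $B$ would not help.

Utilities depend on a profile only through its errors:
\begin{equation}\label{eq:gain}
u_i(\Sigma')-u_i(\Sigma)=\sum_\omega w_i(\omega)\bigl(x_{\Sigma'}(\omega)-x_\Sigma(\omega)\bigr),
\end{equation}
where $\mu(\omega)\le|w_i(\omega)|\le B\mu(\omega)$, and $w_i(\omega)>0$ exactly when $i$ dissents in $\omega$. This leads to an ordinal criterion. Call $\Sigma$ \emph{$\eta$-guarded} if, for every coalition $D$ (possibly empty) and every deviation $\Sigma'$ of $D$, the set
\[
E=\{\omega:x_{\Sigma'}(\omega)>\eta\}
\]
is empty or some member of $D$ concurs in every state of $E$.

The \emph{extreme utility} of a type gives the preferred alternative value $B$ where the type dissents and value $1$ where it concurs. The other alternative has value $0$.

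\begin{lemma}\label{lem:guard}
(i) An $\eta$-guarded profile has errors at most $\eta$ and is a $(B^2\eta/\mm)$-equilibrium.

(ii) Suppose the profiles $\Sigma_n$ aggregate the configuration. Fix $\eta\in(0,1)$ and $B=\lceil3/(\eta\mm)\rceil$. For large $n$, $\Sigma_n$ is $\eta$-guarded in every admissible instance with extreme utilities.
\end{lemma}
\begin{proof}
(i) The empty coalition gives the bound on the errors. Consider a deviation under which all members weakly gain. If $E\ne\emptyset$, apply \eqref{eq:gain} to a member who concurs on $E$ to get $0\le B\eta-\mm\max_{\omega\in E}x_{\Sigma'}(\omega)$. In either case all errors are at most $B\eta/\mm$, so nobody gains more than $B^2\eta/\mm$.

(ii) Take $n$ with $\epsilon(n)<\min\{\eta,1/B\}$. Suppose $E\ne\emptyset$ and every member of $D$ dissents somewhere in $E$. Then $D\ne\emptyset$, and each member gains at least $B\mm\eta-B\epsilon(n)-1>1>\epsilon(n)$, a contradiction.\qed
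\end{proof}

Given the state, reports are independent under any profile. By Hoeffding's inequality, a frequency is within any fixed constant of its mean except with probability $e^{-\Omega(n)}$. We write $\eta_n=e^{-cn}$ for a sufficiently small constant $c>0$. All our positive results have $\epsilon(n)=O(\eta_n)$.

\subsection{Two States and Quota Rules}
Until Section~\ref{sec:many}, and unless stated otherwise, $\Omega=\{H,L\}$. A constant $f$ is reached by a constant mechanism, so we assume $f(H)=\A$ and $f(L)=\R$. There are four types.
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
Type & Prefers in $H$ & Prefers in $L$ & Concurs in & Fraction\\
\hline
$\tH$ & $\A$ & $\R$ & $H$ and $L$ & $\alpha$\\
$\tL$ & $\R$ & $\A$ & neither & $\beta$\\
$\A$ & $\A$ & $\A$ & $H$ & $a$\\
$\R$ & $\R$ & $\R$ & $L$ & $r$\\
\hline
\end{tabular}
\end{center}
Thus $\alpha+a>1/2$ and $\alpha+r>1/2$. Put $m=1-\alpha$ and $\Delta=\TV(P^H,P^L)$, the total variation distance. The model has a \emph{symmetry}: exchanging $H$ with $L$ and $\A$ with $\R$ swaps $a$ with $r$ and fixes $\alpha$ and $\beta$.

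A \emph{test} is a function $\varphi:\mathcal S\to[0,1]$, read as the probability of casting a given vote. We write $\varphi_\omega=\sum_sP^\omega(s)\varphi(s)$. In the \emph{quota rule} with quota $\tau$, everyone votes for one alternative, and $\R$ wins if it gets at least $\tau n$ votes. The \emph{majority vote} has $\tau=1/2$, with any tie-breaking.

Checking the three nonempty sets $E$ shows that a profile is $\eta$-guarded if the following hold, whatever the unmentioned agents do.
\begin{description}
\item[(G1)] If types $\tH$ and $\A$ follow the profile, the error in $H$ is at most $\eta$.
\item[(G2)] If types $\tH$ and $\R$ follow the profile, the error in $L$ is at most $\eta$.
\item[(G3)] If type $\tH$ follows the profile, at least one of the two errors is at most $\eta$.
\end{description}

\section{Equilibrium Analysis under Majority Vote}

\begin{theorem}\label{thm:maj}
The majority vote aggregates a two-state configuration if and only if $\alpha>1/2$ and some test $\varphi$ satisfies
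\begin{equation}\label{eq:maj}
\alpha\varphi_H+a>\tfrac12\qquad\text{and}\qquad\alpha(1-\varphi_L)+r>\tfrac12 .
\end{equation}
If $\alpha>1/2$ and $\Delta>0$, every $\epsilon$-equilibrium of an admissible instance has errors at most $\epsilon/\mm+o(1)$. If moreover no test satisfies \eqref{eq:maj}, then for large $n$ some admissible instance has no $\mm^2/(4B)$-equilibrium.
\end{theorem}

For $a=r=0$, condition \eqref{eq:maj} reads $\alpha>1/(2M)$ with $M=\max_\varphi\min\{\varphi_H,1-\varphi_L\}$. With binary signals this is the threshold $\theta_{\mathtt{maj}}$ of~\cite{DTW}. We prove sufficiency in Section~\ref{sec:opt} and the remaining claims in Section~\ref{sec:fail}.

\subsection{Optimal Strategy for Type-$\tH$ Agents}\label{sec:opt}
Let $\alpha>1/2$ and let $\varphi$ satisfy \eqref{eq:maj}. Adding the two inequalities gives $\alpha(\varphi_H-\varphi_L)>\beta$, so $P^H\ne P^L$. Replace $\varphi$ by a test that maximizes $\varphi_H$ without increasing $\varphi_L$. By linear programming duality, there is $\kappa\ge0$ such that this test maximizes the affine function
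\[
\ell(\psi)=(\psi_H-\tfrac12)-\kappa(\psi_L-\tfrac12)
\]
over all tests $\psi$. The maximum is $\ell(\varphi)=\frac12\sum_s|P^H(s)-\kappa P^L(s)|>0$.

Let type $\tH$ vote for $\A$ according to $\varphi$, and let types $\A$ and $\R$ vote for their preferred alternatives. Type $\tL$ votes arbitrarily. Then \eqref{eq:maj} gives (G1) and (G2) with $\eta=\eta_n$.

For (G3), let $\psi$ be the average test of the agents outside $\tH$. Since $\ell(\psi)=-\ell(1-\psi)\ge-\ell(\varphi)$, the electorate's average test $T=\alpha\varphi+m\psi+o(1)$ satisfies
\[
\ell(T)\ge(\alpha-m)\ell(\varphi)-o(1).
\]
So $T_H-\frac12$ or $\frac12-T_L$ is at least a positive constant. This proves (G3), and Lemma~\ref{lem:guard}(i) applies.

\subsection{When the Condition Fails}\label{sec:fail}

\begin{lemma}\label{lem:mirror}
Let $\Delta>0$, and suppose a group outnumbers the other agents by at least $n^{2/3}$. Against any strategies of the others, it can make both errors $o(1)$, and it can make both errors $1-o(1)$.
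\end{lemma}
\begin{proof}
Match every outsider with a member who votes for $\A$ with the complementary probability on each signal. The test $\chi=\frac12+\frac12\bigl(\mathbf 1_{S^+}-\frac12(P^H(S^+)+P^L(S^+))\bigr)$, where $S^+=\{s:P^H(s)>P^L(s)\}$, has $\chi_H=\frac12+\frac\Delta4$ and $\chi_L=\frac12-\frac\Delta4$. Let the unmatched members all use $\chi$, or all use $1-\chi$. The expected number of $\A$-votes is then at least $\Delta n^{2/3}/4$ from $n/2$ on the desired side, and Hoeffding's inequality applies.\qed
\end{proof}

The next lemma holds for any $\Omega$. Say that tests $(\varphi^t)_{t\in\mathcal T}$ \emph{outvote the dissenters} if, when each type $t$ votes for $\A$ according to $\varphi^t$,
\[
\sum_{t\text{ concurs in }\omega}\alpha_t\Pr[\text{type $t$ votes for }f(\omega)\mid\omega]>\tfrac12\qquad\text{for all }\omega .
\]
Let $I_n$ be an instance with $\lfloor\alpha_t(n-n^{2/3})\rfloor$ agents of each type $t$, except that the type dissenting everywhere takes all remaining agents. It is admissible for large $n$.

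\begin{lemma}\label{lem:outvote}
Suppose no tests outvote the dissenters. For every profile in $I_n$, there is a state whose dissenters raise its error to $1-o(1)$ by all voting for their preferred alternative in that state.
\end{lemma}
\begin{proof}
Let $\varphi^t$ be the average test of the type-$t$ agents. In some state the concurring agents cast at most $(n-n^{2/3})/2$ correct votes in expectation. They cast $n/2$ or more with probability at most $\exp(-n^{1/3}/2)$.\qed
\end{proof}

\begin{proof}[of the remaining claims of Theorem~\ref{thm:maj}]
Suppose the majority vote aggregates. Then $\Delta>0$. With two states, outvoting tests exist exactly when \eqref{eq:maj} is solvable, so Lemmas~\ref{lem:outvote} and~\ref{lem:guard}(ii) give \eqref{eq:maj}. If $\alpha\le1/2$, the agents outside $\tH$ outnumber type $\tH$ by at least $n^{2/3}$ in $I_n$. By Lemma~\ref{lem:mirror} they can make both errors $1-o(1)$, contradicting Lemma~\ref{lem:guard}(ii).

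Now let $\alpha>1/2$ and $\Delta>0$, and let $\Sigma$ be an $\epsilon$-equilibrium with largest error $x$. By Lemma~\ref{lem:mirror}, all type-$\tH$ agents can gain at least $\mm x-o(1)$. Hence $x\le\epsilon/\mm+o(1)$.

If \eqref{eq:maj} is unsolvable, apply the deviation of Lemma~\ref{lem:outvote} in $I_n$. It does not increase the error in the other state, where the deviators' vote is correct. Each deviator therefore gains at least $\mm-Bx-o(1)$. This exceeds $\epsilon$ when $\epsilon=\mm^2/(4B)$.\qed
\end{proof}

\section{Results of Mechanism Design}

Define
\[
\Gamma_H=\max\{m(\psi_H-\psi_L):m\psi_H\le\beta+r\},\qquad
\Gamma_L=\max\{m(\psi_L-\psi_H):m\psi_L\le\beta+a\},
\]
where $\psi$ ranges over tests. Thus $\Gamma_H$ is the largest gap between the states that the agents outside $\tH$ can create, while casting no more $\R$-votes in $H$ than there are dissenters in $H$.

\begin{theorem}\label{thm:main}
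For a two-state configuration, the following are equivalent.
\begin{enumerate}
\item[(a)] Some mechanism aggregates it.
\item[(b)] Some quota rule aggregates it.
\item[(c)] $\alpha\Delta>\max\bigl\{\beta,\ \min\{\Gamma_H,\Gamma_L\}\bigr\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $\alpha>1/2$, or $a=0$, or $r=0$, condition (c) is $\alpha\Delta>\beta$. For binary signals with $P^H_h>P^L_h$, condition (c) says that $\alpha\Delta>\beta$ and that $\alpha P^H_h>\beta+r$ or $\alpha P^L_l>\beta+a$.
\end{corollary}
\begin{proof}
The first claim follows from $\Gamma_H\le\min\{m\Delta,\beta+r\}$ and $\Gamma_L\le\min\{m\Delta,\beta+a\}$. For binary signals,
\[
\Gamma_H=\Delta\min\{m,(\beta+r)/P^H_h\},\qquad\Gamma_L=\Delta\min\{m,(\beta+a)/P^L_l\}.
\]
The option $m$ is redundant. Indeed, $\alpha>m$ and $\alpha\Delta>\beta$ imply $\alpha P^H_h+\alpha P^L_l=\alpha+\alpha\Delta>(\beta+r)+(\beta+a)$.\qed
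\end{proof}

Clearly (b) implies (a). Sections~\ref{sec:mech} and~\ref{sec:above} show that (c) implies (b), and Section~\ref{sec:neg} shows that (a) implies (c).

\subsection{Our Mechanism}\label{sec:mech}
Assume (c). By symmetry we may assume $\Gamma_H\le\Gamma_L$. Let $S^-=\{s:P^L(s)>P^H(s)\}$ and $p=P^H(S^-)$, so that $P^L(S^-)=p+\Delta$.

\begin{framed}
\noindent\textbf{The Optimal Quota Rule}
\begin{enumerate}
\item \textbf{Quota.} Set $\delta=\frac12(\alpha\Delta-\max\{\beta,\Gamma_H\})>0$ and $\tau=\alpha p+\beta+r+\delta$.
\item \textbf{Votes.} A type-$\tH$ agent votes for $\R$ exactly when her signal is in $S^-$. Types $\A$ and $\R$ vote for their preferred alternatives. Type $\tL$ votes arbitrarily.
\item \textbf{Outcome.} $\R$ wins if it gets at least $\tau n$ votes.
\end{enumerate}
\end{framed}

\begin{example}\label{ex:quota}
Let $P^H_h=3/4$, $P^L_h=1/2$, and $(\alpha,\beta,a,r)=(0.45,0.05,0.25,0.25)$. Then $\alpha\Delta=0.1125$ and $\Gamma_H=0.1$, so the quota $\tau=0.41875$ works. The majority vote fails because $\alpha<1/2$.
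\end{example}

\subsection{Analysis above the Threshold}\label{sec:above}
We verify (G1)--(G3) with $\eta=\eta_n$ by bounding the expected share of $\R$-votes, up to $o(1)$.

If types $\tH$ and $\A$ follow the profile, the share in $H$ is at most $\alpha p+\beta+r=\tau-\delta$. If types $\tH$ and $\R$ follow it, the share in $L$ is at least $\alpha(p+\Delta)+r\ge\tau+\delta$. These give (G1) and (G2).

For (G3), let $\psi$ be the average test with which the agents outside $\tH$ vote for $\R$. If $m\psi_H\le\beta+r$, the share in $H$ is at most $\tau-\delta$. Otherwise scale $\psi$ down to a test $\psi'$ with $m\psi'_H=\beta+r$. Then $m\psi_L\ge m\psi'_L\ge\beta+r-\Gamma_H$, so the share in $L$ is at least
\[
\alpha(p+\Delta)+\beta+r-\Gamma_H\ge\tau+\delta .
\]
Lemma~\ref{lem:guard}(i) now gives (b).

\begin{remark}\label{rem:free}
If $\alpha>1/2$, the designer need not know the configuration. As in~\cite{ST,DTW}, each agent also reports $\tau$, and the mechanism uses the median. A coalition with no type-$\tH$ member cannot move the median, so the profile stays guarded.

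No single mechanism serves all aggregable configurations. Take $P^H_h=P^L_l=0.95$. Both $(\alpha,\beta,a,r)=(0.45,0,0.1,0.45)$ and the electorate with $55\%$ of type $\tL$ and $45\%$ of type $\tH$ are aggregable, with opposite decisions. If a mechanism aggregates the second, then by Lemma~\ref{lem:guard}(ii) its $55\%$ enforce their decision against any play of the rest. In the first electorate, the agents outside $\tH$ can copy them and reverse the outcome in both states.
\end{remark}

\subsection{Negative Result below the Threshold}\label{sec:neg}
Suppose some mechanisms and profiles $\Sigma_n$ aggregate the configuration. Fix $\eta>0$, use the extreme utilities of Lemma~\ref{lem:guard}(ii), and fix a large $n$.

A \emph{label} is a pair $(t,s)\in\mathcal T\times\mathcal S$. An agent \emph{uses} this label if she reports as $\Sigma_n$ tells her to when she has the extreme utility of type $t$ and signal $s$. An agent who follows $\Sigma_n$ uses her true label, and a deviator can use any label. Let $F(z)$ be the probability of $\A$ when each agent $i$ uses label $z_i$. For a distribution $q$ on labels, put
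\[
g(q)=\E\,F(z_1,\dots,z_n),\qquad z_i\text{ independent with law }q.
\]
This is a polynomial in $q$. For a measure $\nu$ on $\mathcal S$, let $t\otimes\nu$ be its copy on the labels of type $t$. Inequalities between measures are coordinatewise.

A \emph{random instance} draws the types independently from $(\alpha_t)$. For large $n$ it is admissible with probability at least $1-\eta$.

\subsubsection{Overturning One State.}
This step holds for any $\Omega$. Let $G_\omega$ be the set of distributions $q$ with
\[
q\ge\sum_{t\text{ concurs in }\omega}\alpha_t\,t\otimes P^\omega .
\]

\begin{lemma}\label{lem:anchor}
If labels are drawn independently from $q\in G_\omega$, the outcome differs from $f(\omega)$ with probability at most $2\eta$.
\end{lemma}
\begin{proof}
In a random instance, let the dissenters of $\omega$ draw their labels from the normalized difference of the two sides above. In state $\omega$ the labels are then independent with law $q$. No deviator concurs in $\omega$, so the error in $\omega$ is at most $\eta$ whenever the instance is admissible.\qed
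\end{proof}

\begin{lemma}\label{lem:pair}
Let $c$ and $d$ be the fractions that concur, respectively dissent, in both $\omega$ and $\omega'$. Then $G_\omega\cap G_{\omega'}=\emptyset$ if and only if $c\cdot\TV(P^\omega,P^{\omega'})>d$. In an aggregable configuration this holds whenever $f(\omega)\ne f(\omega')$.
\end{lemma}
\begin{proof}
The sets meet exactly when the coordinatewise maximum of their two lower bounds has mass at most $1$. This mass is $1-d+c\cdot\TV(P^\omega,P^{\omega'})$. The last claim follows from Lemma~\ref{lem:anchor} with $\eta<1/4$.\qed
\end{proof}

For two states this gives $\alpha\Delta>\beta$.

\subsubsection{Trading across States.}
Let $K$ map each signal to a distribution on labels, and write $KP^\omega=\sum_sP^\omega(s)K(s)$. If all agents outside $\tH$ draw their labels from $K$, then in a random instance the labels are independent with law
\[
q^\omega=\alpha\,\tH\otimes P^\omega+m\,KP^\omega .
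\]
This coalition must not be able to overturn both states. So a mechanism that accepts on $q^L$ must also accept on $q^H$. The next lemma proves this with no loss in the error bound, so that it can be iterated.

We use Witsenhausen's theorem~\cite{Wit}. The \emph{maximal correlation} of a pair $(X,Y)$ is the largest correlation between a function of $X$ and a function of $Y$. If the pairs $(X_i,Y_i)$ are independent and each has maximal correlation $\rho$, then $\bigl((X_i)_i,(Y_i)_i\bigr)$ also has maximal correlation $\rho$.

\begin{lemma}\label{lem:step}
Let $0<\alpha<1$, $0<\gamma\le1$, and $\eta=\gamma^2/100$. Suppose $\tH\otimes P^H$ and $KP^H$ both dominate a measure of mass $\gamma$. If $1-g(q^L)\le\gamma/8$, then $1-g(q^H)<\gamma/8$.
\end{lemma}
\begin{proof}
Let $\iota_i$ indicate that agent $i$ has type $\tH$ in the random instance. Under the deviation $K$, the errors depend on the instance only through $\iota=(\iota_i)_i$. Call them $e_H(\iota)$ and $e_L(\iota)$. Their means are $y:=1-g(q^H)$ and $g(q^L)$.

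No deviator concurs in both states, so in an admissible instance the errors cannot both exceed $\eta$. Let $W$ be the event $e_H>\eta$. By Markov's inequality for $1-e_L$,
\[
w:=\Pr[W]\le\Pr[e_L\le\eta]+\eta\le\frac{\gamma/8}{1-\eta}+\eta\le\frac\gamma8+2\eta .
\]

Now work in state $H$. The pairs $(\iota_i,z_i)$ are independent, and $z_i$ has law $\pi_1=\tH\otimes P^H$ if $\iota_i=1$ and $\pi_0=KP^H$ otherwise. Since $\iota_i$ is binary, the maximal correlation of a pair satisfies
\[
\rho^2=1-\frac{\E\,\mathrm{Var}(\iota_i\mid z_i)}{\alpha m}
=1-\sum_z\frac{\pi_0(z)\pi_1(z)}{\alpha\pi_1(z)+m\pi_0(z)}
\le1-\sum_z\min\{\pi_0(z),\pi_1(z)\}\le1-\gamma .
\]
The variances of $1-F$ and $\mathbf 1_W$ are at most $y$ and $w$. Witsenhausen's theorem gives
\[
y\le\eta+\E[(1-F)\mathbf 1_W]\le\eta+yw+\rho\sqrt{yw}\le\eta+yw+\frac{y+(1-\gamma)w}2 .
\]
Thus $y(1-2w)\le2\eta+(1-\gamma)w$. Since $1-2w\ge1-\gamma/2$, we obtain
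\[
y\Bigl(1-\frac\gamma2\Bigr)\le(1-\gamma)\frac\gamma8+4\eta<\Bigl(1-\frac\gamma2\Bigr)\frac\gamma8 .
\]
The last step uses $4\eta=\gamma^2/25<\gamma^2/16$.\qed
\end{proof}

\begin{proof}[that (a) implies (c) in Theorem~\ref{thm:main}]
We know that $\alpha\Delta>\beta$. Suppose $\alpha\Delta\le\min\{\Gamma_H,\Gamma_L\}$. Then $a,r>0$, because $\Gamma_L\le\beta+a$ and $\Gamma_H\le\beta+r$. Put $\gamma=\alpha\Delta\min\{a,r\}/2$ and $\eta=\gamma^2/100$. Scaling down the maximizers in the definitions of $\Gamma_H$ and $\Gamma_L$ gives tests $\psi$ and $\chi$ with
\[
m(\psi_H-\psi_L)=m(\chi_L-\chi_H)=\alpha\Delta,\qquad m(1-\psi_H)\ge a,\qquad m(1-\chi_L)\ge r .
\]
Write
\[
\tH\otimes P^H=\nu^0+\Delta\nu^+,\qquad\tH\otimes P^L=\nu^0+\Delta\nu^-,
\]
where $\nu^0$ is the coordinatewise minimum and $\nu^\pm$ are distributions.

\emph{Step 1: a family of deviations.}
Let $\phi$ be a test with $m(\phi_H-\phi_L)=\alpha\Delta$, and let $\pi$ be a distribution on labels. Define
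\[
K_{\phi,\pi}(s)=\phi(s)\nu^-+(1-\phi(s))\pi,\qquad
q(\phi,\pi)=\alpha\nu^0+m\phi_H\,\nu^-+m(1-\phi_L)\,\pi .
\]
Put $\lambda=(1-\phi_H)/(1-\phi_L)<1$, so that $m(1-\phi_L)(1-\lambda)=\alpha\Delta$. Direct substitution shows that $K_{\phi,\pi}$ produces
\begin{equation}\label{eq:edge}
q^L=q(\phi,\pi),\qquad q^H=q\bigl(\phi,(1-\lambda)\nu^++\lambda\pi\bigr).
\end{equation}
If $1-\phi_H\ge a/2$ and $\pi\ge\alpha\Delta\nu^+$, then $K_{\phi,\pi}P^H$ and $\tH\otimes P^H$ both dominate $\gamma\nu^+$. In that case Lemma~\ref{lem:step} applies.

\emph{Step 2: a chain that starts in $G_H$.}
Take $\phi=\psi$, and for $j\ge1$ let
\[
\pi_j=(1-\lambda^j)\nu^++\lambda^j\,\A\otimes P^H .
\]
Each $\pi_j$ dominates $(1-\lambda)\nu^+\ge\alpha\Delta\nu^+$. The chain starts in $G_H$, because
\[
q(\psi,\pi_1)\ge\alpha\nu^0+\alpha\Delta\nu^++m(1-\psi_H)\,\A\otimes P^H\ge\alpha\,\tH\otimes P^H+a\,\A\otimes P^H .
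\]
By Lemma~\ref{lem:anchor}, $1-g(q(\psi,\pi_1))\le2\eta\le\gamma/8$. By \eqref{eq:edge} and Lemma~\ref{lem:step}, the bound $\gamma/8$ passes from $\pi_j$ to $\pi_{j+1}$. Letting $j\to\infty$ with $n$ fixed gives
\[
1-g(q(\psi,\nu^+))\le\gamma/8 .
\]

\emph{Step 3: a path on which the states look alike.}
For $\pi=\nu^+$, equation \eqref{eq:edge} gives $q^L=q^H$. Move $\phi$ along the segment from $\psi$ to $\bar\psi=(\psi+1-\chi)/2$. Every test on this segment has $m(\phi_H-\phi_L)=\alpha\Delta$ and $1-\phi_H\ge a/2$. By Lemma~\ref{lem:step}, the continuous function $1-g(q(\phi,\nu^+))$ never equals $\gamma/8$ on the segment. It starts at most $\gamma/8$, so $\bar q=q(\bar\psi,\nu^+)$ satisfies
\[
g(\bar q)>1-\gamma/8 .
\]

\emph{Step 4: the other side.}
Apply Steps 1--3 after the symmetry of the model, which exchanges $\psi$ with $\chi$, $\nu^+$ with $\nu^-$, and $g$ with $1-g$. The path now ends at the deviation that uses $\nu^+$ with probability $(\chi+1-\psi)/2=1-\bar\psi$ and $\nu^-$ otherwise. This is $K_{\bar\psi,\nu^+}$ again, so $g(\bar q)<\gamma/8$. The two bounds contradict each other.\qed
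\end{proof}

\begin{remark}\label{rem:exact}
Suppose only instances with prescribed counts $\alpha_tn+O(1)$ must be served. Impossibility still holds when (c) fails with strict inequality. Run the proof with $\alpha,a,r$ slightly enlarged, which the strict inequality permits. With high probability, more agents are then asked to act honestly as each concurring type than the instance contains. Coalition members can supply the surplus, so Lemmas~\ref{lem:anchor} and~\ref{lem:step} remain valid. Exact counts can therefore matter only at equality in (c).
\end{remark}

\subsection{Monotone Utilities}
The second part of (c) is due entirely to trades. Call an instance \emph{monotone} if every agent of type $\A$ or $\R$ has $v(H,\A)-v(H,\R)>v(L,\A)-v(L,\R)$. This is implied by the assumptions of~\cite{ST,wisdom}.

\begin{proposition}\label{prop:mono}
If only monotone instances must be served, a two-state configuration is aggregable if and only if $\alpha\Delta>\beta$. This inequality is necessary even if each type has one fixed, arbitrary utility function.
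\end{proposition}
\begin{proof}
Let $\alpha\Delta>\beta$. The quota rule with $\delta=(\alpha\Delta-\beta)/2$ satisfies (G1) and (G2). Consider a deviation under which all members weakly gain, and put $X_\omega=\mu(\omega)x_{\Sigma'}(\omega)$. If a type-$\tH$ agent takes part, both errors are $O(\eta_n)$ by \eqref{eq:gain}. Otherwise
\[
(1+1/B)X_H\le X_L+2B\eta_n .
\]
This follows from \eqref{eq:gain} and monotonicity if a type-$\A$ agent takes part, and from (G1) if none does. The same holds with $H$ and $L$ exchanged. Adding the two gives $X_H+X_L\le4B^2\eta_n$, so all gains are $O(\eta_n)$.

Conversely, suppose $0<\alpha\Delta\le\beta$; the case $\Delta=0$ is trivial. Define labels using the fixed utilities. Choose a distribution
\[
q\ge\alpha\,\tH\otimes\max\{P^H,P^L\}+a\,\A\otimes P^H+r\,\R\otimes P^L ,
\]
which exists since the right side has mass $1-\beta+\alpha\Delta$. Let type $\R$ draw labels from $\R\otimes P^L$, and let type $\tL$ draw from the distribution that makes the label law in state $H$ equal to $q$.

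In state $L$ this is indistinguishable from a deviation of type $\tL$ alone. That type gains from every error, so the error in $L$ is $o(1)$. The error in $H$ must then be $o(1)$ as well, or all deviators would gain a constant. Hence $g(q)=1-o(1)$. By symmetry $g(q)=o(1)$, a contradiction.\qed
\end{proof}

\section{More than Two States}\label{sec:many}
Now $\Omega$ is any finite set. The \emph{dissent set} of a type is the set of states in which it dissents. A configuration is \emph{nested} if the dissent sets of its types of positive fraction form a chain under inclusion.

\begin{theorem}\label{thm:nested}
Let $c_{\omega\omega'}$ and $d_{\omega\omega'}$ be the fractions that concur, respectively dissent, in both $\omega$ and $\omega'$. Every aggregable configuration satisfies
\begin{equation}\label{eq:pair}
c_{\omega\omega'}\cdot\TV(P^\omega,P^{\omega'})>d_{\omega\omega'}\qquad\text{whenever }f(\omega)\ne f(\omega').
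\end{equation}
A nested configuration is aggregable if and only if \eqref{eq:pair} holds. The majority vote aggregates it if and only if some tests outvote the dissenters.
\end{theorem}
\begin{proof}
Necessity follows from Lemma~\ref{lem:pair}, and for the majority vote from Lemmas~\ref{lem:outvote} and~\ref{lem:guard}(ii).

Assume \eqref{eq:pair}. Ask each agent for her label, and output $f(\omega)$ for a set $G_\omega$ nearest to the empirical distribution. By Lemma~\ref{lem:pair}, sets with different decisions are at positive distance. So the error in $\omega$ is at most $\eta_n$ whenever all but $o(n)$ of the agents concurring in $\omega$ follow the profile. Outvoting tests give the majority vote the same property.

This property makes the profile $\eta_n$-guarded. Consider a deviation with $E\ne\emptyset$. Some member has a type of positive fraction, since the other types have only $o(n)$ agents. Among these members choose one with the smallest dissent set. Wherever she dissents, all of them dissent, so the error there is at most $\eta_n$. She therefore concurs on $E$.\qed
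\end{proof}

In a nested configuration, all types other than $f$ that have positive fraction dissent in a common state. Hence type $f$ is a majority. As in Remark~\ref{rem:free}, the designer can then let the agents name the rule and apply the one named by more than half.

\subsection{Two Antagonistic Types}
Here we use the exact counts of~\cite{DTW} and the bounded coalitions of~\cite{kstrong,bounded}.

\begin{theorem}\label{thm:two}
Let $\lfloor\alpha n\rfloor$ agents have a nonconstant type $f$, where $\alpha>1/2$, and let the rest have the opposite type. Allow only coalitions of at most $\xi n$ agents, where $0<\xi\le1$. Put
\[
\Delta=\min_{f(\omega)\ne f(\omega')}\TV(P^\omega,P^{\omega'}),\qquad\zeta=\min\{\xi,1-\alpha\}.
\]
\begin{itemize}
\item If $\zeta<\Delta/(1+\Delta)$, some anonymous mechanism makes truthful reporting an $O(\eta_n)$-equilibrium with errors at most $\eta_n$.
\item Otherwise, fix any utility function for each type, and let $\epsilon_0=\mm/(100B)$. For large $n$, no mechanism has a profile that is an $\epsilon_0$-equilibrium with errors at most $\epsilon_0$ under every assignment of the types to the agents.
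\end{itemize}
In particular, for $\xi=1$ the threshold is exactly $\alpha>1/(1+\Delta)$.
\end{theorem}
\begin{proof}
In the first case $(1-\zeta)(1+\Delta)>1$. So the sets of signal distributions $\{q:q\ge(1-\zeta)P^\omega\}$ are disjoint for states with different decisions. Ask for signals and decide according to the set nearest to the empirical distribution. A coalition with no majority-type member has at most $\zeta n+1$ agents, so every error stays at most $\eta_n$. Lemma~\ref{lem:guard}(i) applies to the allowed coalitions.

In the second case $\Delta<1$, since $\zeta<1/2$. For states $\omega,\omega'$ attaining $\Delta$, write
\[
P^\omega=(1-\Delta)\nu^0+\Delta\nu,\qquad P^{\omega'}=(1-\Delta)\nu^0+\Delta\nu'
\]
with distributions $\nu^0,\nu,\nu'$. Use $b=\min\{\lfloor\xi n\rfloor,n-\lfloor\alpha n\rfloor\}$ minority agents as deviators. There remain $N_1=\lfloor\alpha n\rfloor$ honest agents of the majority type (type 1) and $N_2=n-N_1-b$ honest agents of the minority type (type 2). We have $b\ge\Delta(N_1+N_2)-2$. Split the deviators into groups of sizes $b_2=\lceil\Delta N_2\rceil$ and $b_1=b-b_2\ge\Delta N_1-3$. Assign all these roles to the agents uniformly at random, and draw independent $J_k\sim\Bin(N_k,\Delta)$ for $k=1,2$.

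In the first experiment the state is $\omega$. Group $k$ pretends to have type $k$. Exactly $\min\{J_k,b_k\}$ of its members draw a fake signal from $\nu'$, and the others draw from $\nu^0$. Among the honest type-$k$ agents, an independent number $J'_k\sim\Bin(N_k,\Delta)$ draw from $\nu$, and the others from $\nu^0$. The second experiment has state $\omega'$ and exchanges $\nu$ with $\nu'$.

Among the $N_k+b_k$ labels of type $k$, the numbers drawn from $(\nu,\nu')$ are $(J'_k,\min\{J_k,b_k\})$ in the first experiment and $(\min\{J_k,b_k\},J'_k)$ in the second. Given these numbers, the label profile has the same law in both, because the roles are uniformly assigned. So the two laws have common mass at least
\[
\prod_{k=1,2}\Pr[\Bin(N_k,\Delta)\le b_k]^2\ge\frac1{16}-o(1).
\]
For $k=1$ we used the central limit theorem (or $\Delta=0$). For $k=2$ we used that $\Pr[\Bin(N,p)\le\lceil Np\rceil]\ge1/2$~\cite{KB}.

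The two experiments call for different decisions, so one has error at least $1/33$. Fix the roles and the values $J_k$ so that this remains true. We obtain an assignment and a deviation under which every deviator gains at least $\mm/33-B\epsilon_0>\epsilon_0$. If there are no deviators, the profile itself has error above $\epsilon_0$.\qed
\end{proof}

\begin{remark}
The privacy of types is essential here. If strategies could depend on who has which type, an anonymous mechanism would succeed for all $\alpha>1/2$ and $\Delta>0$. The majority agents would attach distinct numbers from $1$ to $\lfloor\alpha n\rfloor$ to their signals, and the mechanism would keep only the numbers in this range that occur once. At least $2\lfloor\alpha n\rfloor-n$ genuine signals would survive any deviation of the minority, and no fake ones.
\end{remark}

\subsection{Hardness for General Types}

\begin{theorem}\label{thm:hard}
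Deciding whether a configuration is aggregable is coNP-hard, even if more than $4/5$ of the agents concur in every state. The input lists the states, signals, and types of positive fraction, with rational probabilities.
\end{theorem}
\begin{proof}
We reduce from the NP-complete problem Exact Cover by 3-Sets~\cite{GJ}. Given three-element subsets $U_1,\dots,U_k$ of a set of size $N$, a multiple of $3$, it asks whether $N/3$ of them cover the set. Put
\[
\theta=\tfrac1{10},\qquad b=\frac1{100Nk},\qquad\delta=2b\theta,
\]
and define $\beta$ and $M=1-\beta$ by $\beta/M=\theta\bigl(1-b(N/3-1/2)\bigr)$.

The states $0,1,\dots,k$ are equally likely, with $f(0)=\R$ and $f(j)=\A$ for $j\ge1$. A fraction $\beta$ has type $\tL$, which dissents everywhere. For each element $e$, a fraction $Mb$ dissents exactly in the states $j\ge1$ with $e\in U_j$. Everyone else, more than $4/5$ of the agents, concurs everywhere.

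The signals are $0,1,\dots,k$ and $*$. In state $0$, signal $0$ has probability $\theta$ and each of $1,\dots,k$ has probability $\delta$. State $j\ge1$ is the same, except that signals $0$ and $j$ have probability zero. The remaining probability is on $*$.

Let $X\subseteq\{1,\dots,k\}$ be nonempty, and let its sets cover $u$ elements. The agents who dissent somewhere in $X$ form a coalition $D_X$ of mass $c_X=\beta+Mbu$. To bring the label distribution in state $j\in X$ into $G_0$, this coalition must supply at least
\[
\pi_j=\sum_{t\text{ outside }D_X}\alpha_t\,t\otimes(P^0-P^j)^++\sum_{t\ne\tL\text{ in }D_X}\alpha_t\,t\otimes P^0 .
\]
The measure $\max_{j\in X}\pi_j$ has mass $s_X=M(1-bu)(\theta+\delta|X|)+Mbu$. Hence
\begin{equation}\label{eq:gap}
s_X-c_X=M\theta b\Bigl(\frac N3-\frac12-(u-2|X|)-2bu|X|\Bigr).
\end{equation}

\emph{Suppose $X$ is an exact cover.} Then $u-2|X|=N/3$, so $s_X<c_X$. Ignoring its signals, $D_X$ can bring the label distribution into $G_0$ in all states of $X$ at once. If the configuration were aggregable, Lemma~\ref{lem:anchor} would make the error in each of these states at least $1-2\eta$ on average over a random instance. Take $\eta=1/(10k)$. By Markov's inequality and a union bound, some admissible instance has error above $1/2$ in all states of $X$. This contradicts Lemma~\ref{lem:guard}(ii).

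\emph{Suppose there is no exact cover.} Since $u\le\min\{3|X|,N\}$, every $X$ has $u-2|X|\le N/3-1$. So \eqref{eq:gap} gives $s_X-c_X\ge0.48M\theta b$. All $P^j$ with $j\ge1$ are dominated by one measure of mass $1+\delta$. Whatever $D_X$ does, its contributions in these states are thus dominated by one measure of mass $c_X(1+\delta)+o(1)$. As $c_X\delta\le0.22M\theta b$, this mass falls short of $s_X$ by a constant.

Ask for labels, and output $\R$ exactly when the empirical distribution meets the lower bound defining $G_0$ up to $\gamma$ in every coordinate, for a small constant $\gamma>0$. We claim that truthful reporting is $\eta_n$-guarded. Otherwise some deviation has $E\ne\emptyset$, and each deviator dissents somewhere in $E$. Put $X=E\setminus\{0\}$.

If $X=\emptyset$, all but $o(n)$ deviators have type $\tL$. The error in state $0$ is then at most $\eta_n$, a contradiction. If $X\ne\emptyset$, all but $o(n)$ deviators lie in $D_X$. For each $j\in X$ the error exceeds $\eta_n$, so the expected contribution of $D_X$ is at least $\pi_j-2\gamma-o(1)$ in every coordinate. For small $\gamma$ this contradicts the shortfall above.

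The configuration is therefore aggregable exactly when there is no exact cover.\qed
\end{proof}

\section{Comparing Two Mechanisms}

\textbf{Placing the Quota.} The majority vote forces type $\tH$ to center its votes around a prescribed level. This can make the gap $\alpha(\varphi_H-\varphi_L)$ smaller than $\alpha\Delta$. The optimal quota rule keeps the full gap and moves the quota instead. This is the advantage identified in~\cite{DTW}, and Theorem~\ref{thm:main} shows that richer reports add nothing to it.

\textbf{Blocking Trades.} Under the majority vote, any majority can reverse the outcome in both states, so type $\tH$ must itself be a majority. An uneven quota lets a smaller group protect one of the two states, and this is enough to block a trade (Example~\ref{ex:quota}).

There is a limit to this. Scaling the tests $\mathbf 1_{S^+}$ and $\mathbf 1_{S^-}$ gives $\Gamma_H\ge(\beta+r)\Delta$ and $\Gamma_L\ge(\beta+a)\Delta$. Aggregation thus requires $\alpha>\beta+\min\{a,r\}$, and hence $\alpha>1/4$. For instance, no mechanism serves $(\alpha,\beta,a,r)=(0.3,0,0.35,0.35)$, even though it has no antagonistic voters and even if signals reveal the state.

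\section{Conclusion and Future Work}
With two states, one inequality determines whether the informed majority decision can be reached in strong equilibrium, and quota rules are optimal among all mechanisms. With more states, a pairwise condition settles the nested case, and the general problem is coNP-hard.

Three questions remain open. First, for one given profile of non-monotone cardinal utilities, only some voters may be willing to trade. Condition (c) is then sufficient and, with one utility function per type, $\alpha\Delta>\beta$ is necessary, but we do not locate the boundary between them. Second, we treat bounded coalitions only for two types. Third, our hardness proof uses many states, so a fixed number of states, such as three, may still admit an explicit characterization.

\end{document}
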